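\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Linear independence of finite $q$-multiple zeta values]
{Linear independence of a $q$-analogue of\\ finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix a non-zero number $q$ which is not a root of unity and reduce multiple harmonic $q$-sums at all primes, truncating each sum at the multiplicative order of $q$. This gives a $q$-analogue of finite multiple zeta values. For every such $q$ in every global field, we prove that the values of weight at most $k$ span a space of dimension greater than $2^{k/2}/(60\sqrt{k})$. For large $k$ this exceeds the known upper bound for the finite multiple zeta values themselves.
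\end{abstract}

\maketitle

\section{Introduction}

To a tuple of positive integers $\bk=(k_1,\ldots,k_r)$, Kaneko and Zagier attached the \textit{finite multiple zeta value} (FMZV)
\begin{align*}
\zeta^{\mathcal{A}}(\bk)=\Bigl(\sum_{0<n_1<\cdots<n_r<p}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\Bigr)_p
\in\mathcal{A}=\prod_p\mathbb{F}_p\Big/\bigoplus_p\mathbb{F}_p .
\end{align*}
They conjectured that FMZVs satisfy exactly the same relations as symmetric multiple zeta values. They also conjectured that those of weight $k=k_1+\cdots+k_r\ge3$ span a space of dimension $d_{k-3}$, where $\sum d_kx^k=1/(1-x^2-x^3)$ (see \cite{Kaneko}). The upper bound is a theorem (see \cite{Seki}), so the dimension is $O(1.325^k)$. Linear independence is much harder. Even the existence of a non-zero FMZV of positive weight was proved only recently, by Matsusaka \cite{Mat}.

One approach to the Kaneko--Zagier conjecture goes through $q$-analogues. Bachmann, Takeyama and Tasaka \cite{BTT,TT} obtained both the finite and the symmetric values from multiple harmonic $q$-sums at roots of unity. Takeyama \cite{T} defined a $q$-analogue of the symmetric values for a fixed number $q$. These works supply relations. We address the complementary question for the finite values: how many of them remain independent once $q$ is fixed?

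Suppose first that $q$ is a rational number other than $0$ and $\pm1$. For each prime $p$ at which $q$ is a unit, let $m_p$ be the order of $q$ modulo $p$, and put
\begin{align*}
\mathcal{A}_q=\prod_p\mathbb{Z}_{(p)}/(q^{m_p}-1)\Big/\bigoplus_p\mathbb{Z}_{(p)}/(q^{m_p}-1).
\end{align*}
The factor at $p$ is $\mathbb{F}_p$ unless $p$ is a Wieferich prime to the base $q$. In this factor $q$ is a primitive $m_p$-th root of unity. Hence the sums of \cite{BTT} can be evaluated there, and we set
\begin{align}
\zeta_q^{\mathcal{A}}(\bk)=\Bigl(\sum_{0<n_1<\cdots<n_r<m_p}\ \prod_{i=1}^r
\frac{q^{k_in_i}}{(1-q^{n_i})^{k_i}}\Bigr)_p\in\mathcal{A}_q .
\label{eq:intro-def}
\end{align}
Up to a power of $1-q$, the $p$-component is the truncated value $Z_{q,m_p}(g_{\bk})$ of \cite{T}. For other prime-indexed sequences governed by the order of a fixed $q$, see \cite{AF,LZ}.

\begin{thm}\label{thm:intro}
For every $q\in\mathbb{Q}\setminus\{0,\pm1\}$ and $k\ge1$, the values $\zeta_q^{\mathcal{A}}(\bk)$ of weight at most $k$ span a $\mathbb{Q}$-vector space of dimension greater than
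\begin{align*}
\frac{2^{k/2}}{60\sqrt{k}} .
\end{align*}
\end{thm}

We prove the same bound over any global field (Corollary \ref{cor:main}). Since $\sqrt2>1.325$, for large $k$ there are more independent values at each such $q$ than there can be at $q=1$. For comparison, the theorem of Krattenthaler, Rivoal and Zudilin \cite{KRZ} on the real odd $q$-zeta values gives a bound of order $\sqrt{k}$. We know of no earlier independence theorem for the values \eqref{eq:intro-def}.

The basic mechanism is the one used by Matsusaka \cite{Mat}. The Gram matrix of polynomial multiples of harmonic sums has small rank modulo each prime, so its minors are highly divisible. For Hankel determinants in the arithmetic of zeta values, following Fauzan's work on $\zeta(5)$, see \cite{FLSZ}. Cyclotomic factors of $q$-Hankel determinants were exploited in \cite{KRVZ}.

In \cite{Mat} all the FMZVs in the matrix are assumed to vanish. Here they span an unknown space $V$, so we apply all linear forms on $V$ at once. The resulting block Hankel matrix may have a large kernel. The main point is that this kernel is controlled by one subspace which does not depend on the size of the matrix (Proposition \ref{prop:kernel}), and that this subspace does not interfere with the divisibility (Proposition \ref{prop:transversal}). The first statement is proved by the method of Shidlovsky's lemma. For $q$-difference versions of that lemma see \cite{Ber,DV}, and for a version with obstructions see \cite{FR}. We choose the subspace as in the Harder--Narasimhan filtration.

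The theorem does not determine the dimension, and it does not settle any case of the Kaneko--Zagier conjecture. To pass from $\mathcal{A}_q$ to its quotient $\mathcal{A}$ we need a hypothesis on Wieferich primes, such as the one provided by the $abc$ conjecture. Over the function field $\mathbb{F}_\ell(q)$ no hypothesis is needed.

Section \ref{sec:def} defines the values over a global field and states the main theorem. Section \ref{sec:moments} expresses moments of multiple harmonic $q$-sums by these values. Section \ref{sec:Hankel} studies the block Hankel matrix of the moments, and Section \ref{sec:proof} applies the product formula to one of its minors. Appendix \ref{app:density} computes the size of the moduli, and Appendix \ref{app:proofs} proves two lemmas on $q$-difference systems.

Throughout, an \textit{index} is a possibly empty tuple $\bk=(k_1,\ldots,k_r)$ of positive integers. Its \textit{weight} is $k_1+\cdots+k_r$ and its \textit{depth} is $r$. There are $2^k$ indices of weight at most $k$. We write $V^*$ for the dual of a vector space $V$, and $\log^+x=\log\max(1,x)$.

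\section{A $q$-analogue of finite multiple zeta value}\label{sec:def}

\subsection{Global fields}

Let $K$ be a global field and let $q\in K^\times$ be an element which is not a root of unity. For a non-archimedean place $v$, we denote by $\cO_v\subset K$ the valuation ring, by $\fp_v$ its maximal ideal and by $\mathbb{F}_v$ the residue field. We set $|x|_v=(\#\mathbb{F}_v)^{-\mathrm{ord}_v(x)}$. At a real or complex place, $|x|_v$ is the usual absolute value or its square, respectively. The product formula $\prod_v|x|_v=1$ holds for $x\in K^\times$.

The height $h=\sum_v\log^+|q|_v$ is positive by Kronecker's theorem. The product formula gives
\begin{align}
\sum_v\log^+|q^m-1|_v^{-1}=\sum_v\log^+|q^m-1|_v\le mh+O(1).
\label{eq:height}
\end{align}

Let $P$ be the set of non-archimedean places with $|q|_v=1$. For $v\in P$, let $m_v$ be the order of $q$ in $\mathbb{F}_v^\times$. Each value of $m_v$ occurs for only finitely many $v$.

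\begin{defn}
A \textit{modulus} is a family $\fa=(\fa_v)_{v\in P}$ of ideals $\fa_v\subset\cO_v$ with $q^{m_v}-1\in\fa_v$. The unit ideal is allowed. We set
\begin{align*}
\mu_m(\fa)=\sum_{v\in P,\ m_v=m}\log\#(\cO_v/\fa_v),\qquad
\delta(\fa)=\limsup_{T\to\infty}\frac{1}{hT^2}\sum_{m\le T}\mu_m(\fa).
\end{align*}
\end{defn}

By \eqref{eq:height} we have $\mu_m(\fa)\le mh+O(1)$, and so $\delta(\fa)\le1/2$. The two basic moduli are $\ff=((q^{m_v}-1)\cO_v)_v$ and $\fp=(\fp_v)_v$.

\begin{prop}\label{prop:density}
\begin{enumerate}
\item We have $\delta(\ff)=3/\pi^2$ if $K$ is a number field, and $\delta(\ff)=3\ell/((\ell+1)\pi^2)$ if $K$ has characteristic $\ell>0$. In all cases $\delta(\ff)\ge2/\pi^2$.
\item If $K=\mathbb{F}_\ell(q)$, then $\fp=\ff$.
\item If $K=\mathbb{Q}$ and the $abc$ conjecture holds, then $\delta(\fp)=3/\pi^2$.
\end{enumerate}
\end{prop}

This is proved in Appendix \ref{app:density}.

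\subsection{The main theorem}

Put $x_n=q^n/(1-q^n)$ for $n\ge1$. For an index $\bk$ and $a\ge0$, the \textit{multiple harmonic $q$-sum} is
\begin{align*}
H_a(\bk)=\sum_{0<n_1<\cdots<n_r\le a}x_{n_1}^{k_1}\cdots x_{n_r}^{k_r},\qquad H_a(\varnothing)=1 .
\end{align*}
It belongs to $\cO_v$ if $v\in P$ and $a<m_v$.

\begin{defn}
For a modulus $\fa$ and an index $\bk$, we define
\begin{align*}
\zeta_{\fa}(\bk)=(H_{m_v-1}(\bk))_{v\in P}\in
\mathcal{A}(\fa)=\prod_{v\in P}\cO_v/\fa_v\Big/\bigoplus_{v\in P}\cO_v/\fa_v .
\end{align*}
The ring $\mathcal{A}(\fa)$ is a $K$-algebra. We denote by $\mathcal{Z}_{\le k}(\fa)$ the $K$-span of the $\zeta_{\fa}(\bk)$ of weight at most $k$.
\end{defn}

\begin{rem}
The Bradley--Zhao model used in \cite{BTT,TT} gives the same space $\mathcal{Z}_{\le k}(\fa)$. Indeed, put $u=1/(1-q^n)$. Then $x_{m_v-n}\equiv-u$ modulo $\fa_v$, and $q^{(e-1)n}/(1-q^n)^e=u(u-1)^{e-1}$.
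\end{rem}

\begin{thm}\label{thm:main}
For every modulus $\fa$ and $k\ge1$, we have
\begin{align*}
\dim_K\mathcal{Z}_{\le k}(\fa)\ge\Bigl(\frac{\delta(\fa)\,2^k}{640\,k}\Bigr)^{1/2}.
\end{align*}
\end{thm}

Since $320\pi^2<60^2$, Proposition \ref{prop:density} yields the following corollary. Its first case contains Theorem \ref{thm:intro}.

\begin{cor}\label{cor:main}
The inequality $\dim_K\mathcal{Z}_{\le k}(\fa)>2^{k/2}/(60\sqrt{k})$ holds for all $k\ge1$ in each of the following cases:
\begin{enumerate}
\item $K$ is any global field and $\fa=\ff$;
\item $K=\mathbb{F}_\ell(q)$ and $\fa=\fp$;
\item $K=\mathbb{Q}$ and $\fa=\fp$, so that $\mathcal{A}(\fa)=\mathcal{A}$, provided that the $abc$ conjecture holds.
\end{enumerate}
\end{cor}

\begin{rem}
If we keep only the places for which $m_v$ is a prime number, in analogy with \cite{TT}, then $\delta(\fa)=0$. Theorem \ref{thm:main} gives nothing in that case.
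\end{rem}

\section{Moments of multiple harmonic $q$-sums}\label{sec:moments}

\subsection{Algebraic formulation}

Let $W=K\langle z_1,z_2,\ldots\rangle$. We identify an index $\bk$ with the word $z_{k_1}\cdots z_{k_r}$, and extend $H_a$ and $\zeta_{\fa}$ to $W$ by linearity. Let $W_k$ be the span of the words of weight at most $k$, so that $\dim W_k=2^k$.

Hoffman's harmonic product \cite{Hof} is the bilinear product with unit $1$ determined by
\begin{align}
wz_e*w'z_{e'}=(w*w'z_{e'})z_e+(wz_e*w')z_{e'}+(w*w')z_{e+e'}.
\label{eq:harmonic}
\end{align}
It satisfies $W_k*W_l\subset W_{k+l}$ and $H_a(w*w')=H_a(w)H_a(w')$.

For $e\ge1$, let $\partial_e$ be the linear map which removes the last letter of a word ending in $z_e$ and kills all other words. With a variable $y$, we set
\begin{align*}
\alpha=1+\sum_{e\ge1}y^e\partial_e:\ W[y]\longrightarrow W[y].
\end{align*}
Thus $\alpha(1)=1$ and $\alpha(wz_e)=wz_e+y^ew$. Formula \eqref{eq:harmonic} shows that
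\begin{align}
\alpha(w*w')=\alpha(w)*\alpha(w').
\label{eq:alpha}
\end{align}
We also define a linear map $\beta:W\to W[y]$ by $\beta(1)=0$ and
\begin{align}
\beta(wz_e)=(1+y)\Bigl(y^ew-\sum_{b=1}^{e-1}y^{e-b}\,wz_b\Bigr).
\label{eq:beta}
\end{align}

The \textit{depth} of a non-zero element of $W$ is the largest depth of a word occurring in it. If it is $r\ge1$, then some $\partial_e$ sends the element to one of depth exactly $r-1$. The same is true over any field of coefficients.

\subsection{Reduction of the moments}

We define linear maps $s_j:W\to W$ for $j\ge1$ by induction on the depth. Put $s_j(1)=0$. For a word $w$ and $e\ge1$, put
\begin{equation}
\begin{gathered}
u_j(w,0)=q^js_j(w)-w,\qquad
u_j(w,e)=wz_e-\sum_{i=1}^ju_i(w,e-1),\\
s_j(wz_e)=-\frac{1}{1-q^j}\sum_{i=1}^ju_i(w,e-1).
\end{gathered}
\label{eq:recursion}
\end{equation}

\begin{example}
We have $s_j(z_1)=j/(1-q^j)$ and $s_1(z_2)=-(z_1+1)/(1-q)$.
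\end{example}

\begin{prop}\label{prop:moments}
Let $w$ be a word of weight at most $k$.
\begin{enumerate}
\item The element $s_j(w)$ is a sum of $O_k(j^k)$ terms. Each term is, up to sign, a word of weight at most $k$ multiplied by at most $k$ factors $(1-q^i)^{-1}$ with $1\le i\le j$.
\item Let $v\in P$, $m=m_v$ and $1\le j<m$. Then, in $\cO_v$,
\begin{align*}
\sum_{a=0}^{m-1}q^{ja}H_a(w)\equiv H_{m-1}(s_j(w))\pmod{q^m-1}.
\end{align*}
\item Set $s(w;t)=\sum_{j\ge1}s_j(w)t^j$ and $y=1/(t-1)$. Then
\begin{align*}
s(w;t)=s(\alpha(w);qt)+\beta(w),
\end{align*}
where $s(\,\cdot\,;qt)$ is extended to $W[y]$ by $K[y]$-linearity.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $q^j/(1-q^j)=1/(1-q^j)-1$, the assertion follows from \eqref{eq:recursion} for $s_j(w)$ and $q^js_j(w)$ together, by induction on the depth.

(2) Denote the left-hand side by $M_j(w)$, and put
\begin{align*}
N_j(w,e)=\sum_{a=1}^{m-1}q^{ja}x_a^eH_{a-1}(w)\qquad(e\ge0).
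\end{align*}
We work modulo $q^m-1$, where $1-q^j$ is a unit. We have $M_j(1)\equiv0$ and $N_j(w,0)\equiv q^jM_j(w)-H_{m-1}(w)$. The identity $q^{ja}x_a=x_a-\sum_{i=1}^jq^{ia}$ gives
\begin{align*}
N_j(w,e)=H_{m-1}(wz_e)-\sum_{i=1}^jN_i(w,e-1)\qquad(e\ge1).
\end{align*}
Since $H_a(wz_e)-H_{a-1}(wz_e)=x_a^eH_{a-1}(w)$, summation by parts gives
\begin{align*}
(1-q^j)M_j(wz_e)\equiv N_j(w,e)-H_{m-1}(wz_e)=-\sum_{i=1}^jN_i(w,e-1).
\end{align*}
These relations are the images of \eqref{eq:recursion} under $H_{m-1}$, and (2) follows by induction.

(3) Put $u(w,e)=\sum_{j\ge1}u_j(w,e)t^j$. Since $t/(1-t)=-(1+y)$, the recursion \eqref{eq:recursion} reads
\begin{gather*}
u(w,0)=s(w;qt)+(1+y)w,\qquad u(w,e)=y\,u(w,e-1)-(1+y)wz_e,\\
s(wz_e;t)-s(wz_e;qt)=y\,u(w,e-1).
\end{gather*}
Hence the last expression equals $y^es(w;qt)+\beta(wz_e)$.
\end{proof}

\section{A block Hankel matrix}\label{sec:Hankel}

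\subsection{The $q$-difference system}

We fix $k\ge1$ and a modulus $\fa$ with $\delta(\fa)>0$, and put
\begin{align*}
V=\mathcal{Z}_{\le k}(\fa),\qquad D=\dim_KV\ge1 .
\end{align*}
Through the surjection $\zeta_{\fa}:W_k\to V$ we regard $V^*$ as a subspace of $W_k^*$. In this section we assume that $l\ge1$ is an integer with
\begin{align}
2^{k-2l}>D .
\label{eq:l}
\end{align}
Set
\begin{align*}
X=V^*\otimes W_l,\qquad Y=W_{k-l}^*,\qquad E=X\oplus Y .
\end{align*}
Condition \eqref{eq:l} says that $\dim X<\dim Y$. We denote the two projections of $E$ by $\pr_X$ and $\pr_Y$.

Define $S_j\in\mathrm{Hom}(X,Y)$ and $R\in\mathrm{Hom}(X,Y)[y]$ by
\begin{align*}
S_j(\phi\otimes g)(w)=\phi(s_j(w*g)),\qquad R(\phi\otimes g)(w)=\phi(\beta(w*g))
\end{align*}
for $\phi\in V^*$, $g\in W_l$ and $w\in W_{k-l}$. Our block Hankel matrix is the map
\begin{align*}
\Gamma_n:X^n\longrightarrow Y^n,\qquad
(\xi_0,\ldots,\xi_{n-1})\longmapsto\Bigl(\sum_{i=0}^{n-1}S_{i+j}\,\xi_i\Bigr)_{1\le j\le n}.
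\end{align*}

From now on $y=1/(t-1)$. Let $\alpha_X=1\otimes\alpha$ act on $X[y]$, and let $\alpha_Y$ be the transpose of $\alpha$, acting on $Y[y]$. By \eqref{eq:alpha} and Proposition \ref{prop:moments}(3), the series $S(t)=\sum_{j\ge1}S_jt^j$ satisfies
\begin{align}
S(t)=\alpha_Y\,S(qt)\,\alpha_X+R .
\label{eq:S}
\end{align}
We define $B(t)\in\mathrm{End}(E)[y]$ and $\rho(t)\in\mathrm{Hom}(E,Y)[[t]]$ by
\begin{align*}
B(t)(\xi,\eta)=(\alpha_X^{-1}\xi,\ \alpha_Y\eta-R\,\alpha_X^{-1}\xi),\qquad
\rho(t)(\xi,\eta)=S(t)\xi+\eta .
\end{align*}
In a suitable basis of $E$, the matrix $B(t)$ is triangular with diagonal entries $1$. Equation \eqref{eq:S} gives
\begin{align}
\rho(t)B(t)=\alpha_Y\,\rho(qt).
\label{eq:rho}
\end{align}

We call a subspace $Z\subset E$ \textit{stable} if $B(t)Z\subset Z[y]$. Then also $B(t)^{-1}Z\subset Z[y]$, because $B(t)$ is unipotent. For $\omega\in E\otimes K(t)$ we put $(\sigma\omega)(t)=B(t)\omega(qt)$.

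\begin{lem}\label{lem:constant}
Every $K(t)$-subspace of $E\otimes K(t)$ preserved by $\sigma$ is of the form $Z\otimes K(t)$ with a stable subspace $Z$.
\end{lem}

\begin{lem}\label{lem:gauge}
There is $U\in1+t\,\mathrm{End}(E)[[t]]$ whose coefficients preserve every stable subspace and which has the following property. If $\omega\in E[[t]]$ and $\rho\,\omega=O(t^N)$, then $\pr_Y(U^{-1}\omega)=O(t^N)$.
\end{lem}

Both lemmas are proved in Appendix \ref{app:proofs}.

\subsection{The kernel}

For a stable subspace $Z$, put
\begin{align*}
\nu(Z)=\dim Z-2\dim\pr_Y(Z).
\end{align*}
Among the stable subspaces for which $\nu$ is maximal, choose one of the largest dimension and call it $Z_0$. Set $X_0=\pr_X(Z_0)$. These spaces do not depend on $n$.

\begin{prop}\label{prop:kernel}
For all sufficiently large $n$, the kernel of $\Gamma_n$ is contained in $X_0^n$.
\end{prop}

\begin{proof}
Let $(\xi_i)\in\ker\Gamma_n$ and put $\xi(t)=\sum_i\xi_it^{n-1-i}$. The coefficients of $t^n,\ldots,t^{2n-1}$ in $S(t)\xi(t)$ vanish. Hence there is $\eta(t)\in Y[t]$ such that $\omega_0=(\xi(t),\eta(t))$ has degree less than $n$ and $\rho\,\omega_0=O(t^{2n})$.

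Let $c$ be the degree of $B$ in $y$, and define $\omega_{i+1}=(t-1)^c\sigma\omega_i$. Then $\omega_i\in E[t]$ has degree less than $n+ci$. By \eqref{eq:rho} we have $\rho\,\omega_i=O(t^{2n})$ for all $i$.

The $K(t)$-span of $Z_0$ and all the $\omega_i$ is preserved by $\sigma$. By Lemma \ref{lem:constant} it equals $Z\otimes K(t)$ with a stable subspace $Z\supset Z_0$. Put
\begin{align*}
r=\dim Z/Z_0,\qquad r'=\dim\pr_Y(Z)/\pr_Y(Z_0).
\end{align*}
If some $\omega_i$ lies in the span of $Z_0$ and its predecessors, then so do all later ones. Thus $\omega_0,\ldots,\omega_{r-1}$ form a basis of $(Z/Z_0)\otimes K(t)$. Their determinant with respect to a basis of $Z/Z_0$ is a non-zero polynomial of degree at most $r(n+cr)$.

The series $U$ of Lemma \ref{lem:gauge} acts invertibly on $(Z/Z_0)[[t]]$. Hence replacing each $\omega_i$ by $U^{-1}\omega_i$ does not change the order of this determinant at $t=0$. The surjection $Z/Z_0\to\pr_Y(Z)/\pr_Y(Z_0)$ provides $r'$ coordinates in which all the $U^{-1}\omega_i$ are $O(t^{2n})$. Therefore
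\begin{align*}
2nr'\le r(n+cr).
\end{align*}
If $n>c(\dim E)^2$, this forces $2r'\le r$, that is, $\nu(Z)\ge\nu(Z_0)$. By the choice of $Z_0$ we get $Z=Z_0$. So $\omega_0\in Z_0[t]$, and every $\xi_i$ lies in $X_0$.
\end{proof}

The following lemma is all that we need to know about $X_0$.

\begin{lem}\label{lem:psi}
We have $\alpha_XX_0\subset X_0[y]$. Moreover, there is a linear form $\psi$ on $X_0$ whose $K[y]$-linear extension satisfies
\begin{align}
\psi(\alpha_X\xi)-\psi(\xi)=(R\xi)(1)\qquad(\xi\in X_0).
\label{eq:psi}
\end{align}
Here $1\in W_{k-l}$ is the empty word.
\end{lem}

\begin{proof}
Since $\nu(Z_0)\ge\nu(0)=0$, we have
\begin{align*}
2\dim\pr_Y(Z_0)\le\dim Z_0\le\dim X+\dim\pr_Y(Z_0).
\end{align*}
Hence $\dim(Z_0\cap Y)\le\dim\pr_Y(Z_0)\le\dim X<\dim Y$. So the annihilator of $Z_0\cap Y$ in $W_{k-l}$ is non-zero. It is preserved by all the $\partial_e$, because $Z_0\cap Y$ is stable. By lowering the depth we find that it contains $1$.

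It follows that, for $(\xi,\eta)\in Z_0$, the number $\eta(1)$ depends only on $\xi$. We call it $\psi(\xi)$. Now
\begin{align*}
B(t)^{-1}(\xi,\eta)=(\alpha_X\xi,\ \alpha_Y^{-1}(\eta+R\xi))
\end{align*}
belongs to $Z_0[y]$. Its first component gives the first assertion. Evaluating the second component at $1$ and using $\alpha(1)=1$, we obtain \eqref{eq:psi}.
\end{proof}

\subsection{Reduction at a place}

Choose words $w_1,\ldots,w_D\in W_k$ whose images form a basis of $V$, and let $\phi_1,\ldots,\phi_D\in V^*$ be the dual basis. For $v\in P$ we set
\begin{align*}
\theta_v=\sum_{i=1}^DH_{m_v-1}(w_i)\,\phi_i\in V^* .
\end{align*}
Let $X_v\subset X$ be the $\cO_v$-span of the $\phi_i\otimes g$ with words $g$. Let $Y_v\subset Y$ be the lattice of forms which are $v$-integral on words. We also fix a basis $\mathcal{B}$ of $X$ which contains a basis $\mathcal{B}_0$ of $X_0$.

There is a finite set $\Sigma$ of places, containing all places outside $P$, such that the following statements hold for $v\notin\Sigma$.
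\begin{itemize}
\item[(a)] For every word $w\in W_k$, all the $\phi_i(w)$ lie in $\cO_v$, and $\theta_v(w)\equiv H_{m_v-1}(w)$ modulo $\fa_v$.
\item[(b)] The set $\mathcal{B}$ is an $\cO_v$-basis of $X_v$, and $\psi(\mathcal{B}_0)\subset\cO_v$.
\end{itemize}
Indeed, the congruences in (a) are the components of the finitely many equalities $\zeta_{\fa}(w)=\sum_i\phi_i(w)\zeta_{\fa}(w_i)$. We write $X_{0,v}$ for the $\cO_v$-span of $\mathcal{B}_0$, and $G_v$ for the $\cO_v$-span of the non-empty words in $W_l$.

\begin{prop}\label{prop:transversal}
If $v\notin\Sigma$ and $\fa_v\ne\cO_v$, then the map
\begin{align*}
G_v\otimes\mathbb{F}_v\longrightarrow(X_v/X_{0,v})\otimes\mathbb{F}_v,\qquad g\longmapsto\theta_v\otimes g
\end{align*}
is injective.
\end{prop}

\begin{proof}
By (a) and (b), Lemma \ref{lem:psi} can be reduced modulo $\fp_v$. We work over $\mathbb{F}_v$, where $\theta_v(1)=1$ because $\fa_v\subset\fp_v$.

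Let $L$ be the space of all $\mathbb{F}_v$-linear combinations $g$ of words of weight at most $l$ such that $\theta_v\otimes g\in X_{0,v}\otimes\mathbb{F}_v$. It is preserved by all the $\partial_e$. If the map is not injective, then $L$ has an element of positive depth. Lowering the depth, we see that $L$ contains $1$ and an element
\begin{align*}
g=c_0+c_1z_1+\cdots+c_ez_e,\qquad e\ge1,\quad c_e\ne0 .
\end{align*}
For $\xi=\theta_v\otimes g$, equation \eqref{eq:psi} becomes
\begin{align*}
\psi(\theta_v\otimes1)\,(c_1y+\cdots+c_ey^e)=\theta_v(\beta(g)).
\end{align*}
The left-hand side has degree at most $e$. By \eqref{eq:beta}, the coefficient of $y^{e+1}$ on the right is $c_e\theta_v(1)=c_e\ne0$. This is a contradiction.
\end{proof}

\section{Lower bound for the dimension}\label{sec:proof}

\subsection{Divisibility of a minor}

We keep the notation of Section \ref{sec:Hankel}, including the assumption \eqref{eq:l}. Take $n$ so large that Proposition \ref{prop:kernel} applies and that $m_v<2n$ for all $v\in\Sigma\cap P$. Put
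\begin{align*}
J=(2^l-1)\,n .
\end{align*}

Write $\Gamma_n$ as a matrix, using $\mathcal{B}$ in each copy of $X$ and the basis dual to the words in each copy of $Y$. Let $\mathcal{C}_0$ be a maximal linearly independent family among the columns coming from $\mathcal{B}_0$. Let $\mathcal{C}_1$ be the family of all columns coming from $\mathcal{B}\setminus\mathcal{B}_0$. By Proposition \ref{prop:kernel}, the two families together are linearly independent. Hence
\begin{align*}
\Omega=\Bigl(\bigwedge\mathcal{C}_0\Bigr)\wedge\Bigl(\bigwedge\mathcal{C}_1\Bigr)
\end{align*}
has a non-zero coordinate $\Delta_n\in K^\times$. It is a minor of $\Gamma_n$ of size at most $2^lDn$.

\begin{prop}\label{prop:divisible}
If $v\in P$ and $2n\le m_v\le J$, then $\Delta_n\in\fa_v^{\,J-m_v}$.
\end{prop}

\begin{proof}
Put $m=m_v$, and note that $v\notin\Sigma$. Only the $s_j$ with $j<2n\le m$ occur in $\Gamma_n$, so $\Gamma_n(X_v^n)\subset Y_v^n$ by Proposition \ref{prop:moments}(1). This settles the case $\fa_v=\cO_v$, and we assume $\fa_v\ne\cO_v$.

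Let $(g_0,\ldots,g_{n-1})\in G_v^n$. By (a) and Proposition \ref{prop:moments}(2), the $j$-th component of $\Gamma_n((\theta_v\otimes g_i)_i)$ takes at a word $w$ the value
\begin{align}
\sum_{i=0}^{n-1}\theta_v(s_{i+j}(w*g_i))\equiv
\sum_{a=0}^{m-1}q^{ja}H_a(w)\sum_{i=0}^{n-1}q^{ia}H_a(g_i)\pmod{\fa_v}.
\label{eq:Gram}
\end{align}
The $m$ inner sums on the right define a linear map $G_v^n\to\cO_v^m$. Since $G_v^n$ has rank $J$, its kernel is a direct summand of rank at least $J-m$. Take $J-m$ members of a basis of the kernel and tensor them with $\theta_v$. We get vectors $\gamma_1,\ldots,\gamma_{J-m}\in X_v^n$, and \eqref{eq:Gram} shows that $\Gamma_n(\gamma_i)\in\fa_vY_v^n$.

By Proposition \ref{prop:transversal}, these vectors are independent in $(X_v/X_{0,v})^n\otimes\mathbb{F}_v$. So we can extend them to $\gamma_1,\ldots,\gamma_N\in X_v^n$ which give a basis of $(X_v/X_{0,v})^n$. The wedge product of $\bigwedge\mathcal{C}_0$ with any element of $\Gamma_n(X_0^n)$ is zero. Therefore $\Omega$ equals
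\begin{align*}
\Bigl(\bigwedge\mathcal{C}_0\Bigr)\wedge\Gamma_n(\gamma_1)\wedge\cdots\wedge\Gamma_n(\gamma_N)
\end{align*}
up to a unit of $\cO_v$. All the factors lie in $Y_v^n$, and $J-m$ of them lie in $\fa_vY_v^n$.
\end{proof}

\subsection{The product formula}

\begin{prop}\label{prop:inequality}
If $l\ge1$ and $2^{k-2l}>D$, then $\delta(\fa)(2^l-1)^2\le32kD+8$.
\end{prop}

\begin{proof}
The implied constants below are independent of $n$. For each place $v$ put
\begin{align*}
\lambda_v=\max_{1\le i<2n}\log^+|1-q^i|_v^{-1}.
\end{align*}
By \eqref{eq:height} we have $\sum_v\lambda_v\le2hn^2+O(n)$. By Proposition \ref{prop:moments}(1), every entry $x$ of $\Gamma_n$ satisfies $\log^+|x|_v\le k\lambda_v$ if $v\notin\Sigma$, and $\log^+|x|_v\le k\lambda_v+O(\log n)$ if $v\in\Sigma$. Expanding the minor, we find
\begin{align*}
\log|\Delta_n|_v\le2^lDn\,k\lambda_v+\varepsilon_v ,
\end{align*}
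where $\varepsilon_v=O(n\log n)$ for $v\in\Sigma$ and $\varepsilon_v=0$ otherwise.

At the places with $2n\le m_v\le J$ we use Proposition \ref{prop:divisible} instead. Since $\sum_v\log|\Delta_n|_v=0$, we obtain
\begin{align}
\sum_{2n\le m\le J}(J-m)\mu_m(\fa)\le2^{l+1}kD\,hn^3+O(n^2).
\label{eq:product}
\end{align}
As $\mu_m(\fa)\le mh+O(1)$, the left-hand side is at least
\begin{align*}
\frac J2\Bigl(\sum_{m\le J/2}\mu_m(\fa)-2hn^2-O(n)\Bigr).
\end{align*}
Write $b=2^l-1$, so that $J=bn$. The numbers $bn/2$ have bounded gaps, so
\begin{align*}
\limsup_{n\to\infty}\frac{1}{hn^2}\sum_{m\le bn/2}\mu_m(\fa)=\frac{\delta(\fa)b^2}{4}.
\end{align*}
Dividing \eqref{eq:product} by $hn^3$ and taking the upper limit, we get
\begin{align*}
\frac b2\Bigl(\frac{\delta(\fa)b^2}{4}-2\Bigr)\le2^{l+1}kD\le4b\,kD ,
\end{align*}
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
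We may assume $\delta(\fa)>0$, so that $D\ge1$. If $D\ge2^{k-2}$, then $D^2\ge2^{k-2}$, which suffices because $\delta(\fa)\le1/2$.

Otherwise $l=1$ satisfies \eqref{eq:l}. Let $l$ be the largest integer which does. Then $2^{k-2l-2}\le D$, and hence $(2^l-1)^2\ge4^{l-1}\ge2^{k-4}/D$. Proposition \ref{prop:inequality} gives
\begin{align*}
\delta(\fa)\,2^{k-4}/D\le32kD+8\le40kD .
\end{align*}
Thus $D^2\ge\delta(\fa)2^k/(640k)$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:density}}\label{app:density}

We use one consequence of Baker's theorem \cite[Theorem 3.1]{Baker}. If an algebraic number $z\in\mathbb{C}$ has absolute value one and is not a root of unity, then there is $C>0$ such that $|z^m-1|\ge m^{-C}$ for all $m\ge2$. This is not needed for $K=\mathbb{Q}$ or for function fields.

\begin{proof}[Proof of Proposition \ref{prop:density}]
(1) Let $m$ be a positive integer which is non-zero in $K$. At each of the finitely many places $v\notin P$ we have
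\begin{align*}
\log|q^m-1|_v=m\log^+|q|_v+O(\log2m).
\end{align*}
By the product formula,
\begin{align}
\sum_{v\in P}\log|q^m-1|_v^{-1}=mh+O(\log2m).
\label{eq:appA}
\end{align}
Only the places with $m_v\mid m$ contribute. For such a place put $u=q^{m_v}$ and $e=m/m_v$.

If $K$ is a function field, then $e$ is non-zero in $\mathbb{F}_v$, and so $|u^e-1|_v=|u-1|_v$. If $K$ is a number field, the $v$-adic logarithm shows that
\begin{align*}
c_v|m|_v\,|u-1|_v\le|u^e-1|_v\le|u-1|_v .
\end{align*}
Here $0<c_v\le1$ is independent of $m$, and $c_v=1$ when $v$ is unramified over an odd prime. In both cases \eqref{eq:appA} gives
\begin{align*}
\sum_{d\mid m}\mu_d(\ff)=mh+O(\log2m).
\end{align*}
By M\"obius inversion, $\mu_m(\ff)=\varphi(m)h+o(m)$, where $\varphi$ is Euler's function. In characteristic $\ell$ we have $\mu_m(\ff)=0$ for $\ell\mid m$. Now (1) follows from
\begin{align*}
\sum_{m\le T}\varphi(m)\sim\frac{3}{\pi^2}T^2,\qquad
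\sum_{m\le T,\ \ell\nmid m}\varphi(m)\sim\frac{\ell}{\ell+1}\cdot\frac{3}{\pi^2}T^2 .
\end{align*}

(2) The order $m_v$ is prime to $\ell$, so the polynomial $q^{m_v}-1$ is square-free.

(3) We use the $abc$ conjecture as Silverman does in \cite{Sil}. Write $q=a/b$ in lowest terms, and let $r_m$ be the product of the primes dividing $a^m-b^m$. The conjecture, applied to $a^m=b^m+(a^m-b^m)$, gives $\log r_m\ge(1-o(1))mh$. Hence
\begin{align*}
0\le\mu_m(\ff)-\mu_m(\fp)\le\log\bigl(|a^m-b^m|/r_m\bigr)=o(m),
\end{align*}
and $\delta(\fp)=\delta(\ff)$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:constant}}

Every exterior power of $B(t)$ is again a triangular matrix over $K[y]$ with diagonal entries $1$. A subspace is defined over $K$ as soon as its top exterior power is. So it suffices to show, for any such matrix $B(t)$, that a line preserved by $\sigma$ is spanned by a constant vector.

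Order the basis so that $B(t)$ is lower triangular. Let $\omega$ be the generator of the line whose first non-zero coordinate is $1$. The same coordinate of $\sigma\omega$ is $1$, and hence
\begin{align}
\omega(t)=B(t)\,\omega(qt).
\label{eq:fixed}
\end{align}

The matrices $B(t)^{\pm1}$ have no pole other than $t=1$. Thus, for $c\in\overline{K}^\times\setminus\{1\}$, the vector $\omega$ has a pole at $c$ if and only if it has one at $qc$. For any $c\in\overline{K}^\times$, at least one of the infinite sets $\{q^ic\}_{i\ge0}$ and $\{q^{-i}c\}_{i\ge1}$ does not contain $1$. If $c$ were a pole, every point of that set would be a pole. Therefore $\omega$ is a Laurent polynomial.

The matrices $B(0)$ and $B(\infty)$ are unipotent. Comparing the terms of lowest or highest degree $e$ in \eqref{eq:fixed}, we get $q^e=1$, so $e=0$. Hence $\omega$ is constant.

Finally, if $Z\otimes K(t)$ is preserved by $\sigma$ and $z\in Z$, then $B(t)z=\sigma z$ lies in $E[y]\cap(Z\otimes K(t))=Z[y]$. So $Z$ is stable. \qed

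\subsection{Proof of Lemma \ref{lem:gauge}}

Let $\mathcal{E}$ be the algebra of endomorphisms of $E$ which preserve every stable subspace. The Taylor coefficients of $B(t)=\sum_{j\ge0}B_jt^j$ lie in $\mathcal{E}$. We look for $U(t)=\sum_{j\ge0}U_jt^j$ with $U_0=1$ and
\begin{align}
B(t)U(qt)=U(t)B_0 .
\label{eq:U}
\end{align}
This means that
\begin{align*}
U_jB_0-q^jB_0U_j=\sum_{i=0}^{j-1}q^iB_{j-i}U_i\qquad(j\ge1).
\end{align*}
Since $B_0$ is unipotent, the map $T\mapsto TB_0-q^jB_0T$ on $\mathcal{E}$ is the sum of the non-zero scalar $1-q^j$ and a nilpotent map. It is therefore bijective, and \eqref{eq:U} has a solution with all $U_j\in\mathcal{E}$.

The subspace $Y$ is stable, and $B(t)$ acts on it by $\alpha_Y$. Let $U_Y$ and $A$ be the restrictions of $U$ and $B_0$ to $Y$. By \eqref{eq:rho} and \eqref{eq:U}, the series $\tilde\rho=U_Y^{-1}\rho\,U$ satisfies
\begin{align*}
\tilde\rho(t)B_0=A\,\tilde\rho(qt).
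\end{align*}
Both $A$ and $B_0$ are unipotent, so the coefficient of $t^j$ in $\tilde\rho$ vanishes for every $j\ge1$, by the same argument as above. Thus $\tilde\rho=\rho(0)=\pr_Y$. We conclude that $\pr_Y(U^{-1}\omega)=U_Y^{-1}\rho\,\omega$, which proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AF}
T.~Anzawa and H.~Funakura,
Congruences of the $q$-Fibonacci sequence related with its transcendence,
arXiv:2301.02838.

\bibitem{BTT}
H.~Bachmann, Y.~Takeyama and K.~Tasaka,
Cyclotomic analogues of finite multiple zeta values,
\textit{Compos. Math.} \textbf{154} (2018), 2701--2721.

\bibitem{Baker}
A.~Baker,
\textit{Transcendental Number Theory},
Cambridge University Press, 1975.

\bibitem{Ber}
D.~Bertrand,
Multiplicity estimates for $q$-difference operators,
in \textit{Diophantine Geometry}, CRM Series \textbf{4} (2007), 65--71.

\bibitem{DV}
L.~Di Vizio,
Arithmetic theory of $q$-difference equations,
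arXiv:0902.4169.

\bibitem{FLSZ}
S.~Fischler, L.~Lai, J.~Sprang and W.~Zudilin,
Many more odd zeta values are irrational,
arXiv:2611.16156.

\bibitem{FR}
S.~Fischler and T.~Rivoal,
Rational approximations to values of $E$-functions,
arXiv:2312.12043.

\bibitem{Hof}
M.~E.~Hoffman,
The algebra of multiple harmonic series,
\textit{J. Algebra} \textbf{194} (1997), 477--495.

\bibitem{Kaneko}
M.~Kaneko,
An introduction to classical and finite multiple zeta values,
\textit{Publ. Math. Besan\c{c}on} 2019/1, 103--129.

\bibitem{KRZ}
C.~Krattenthaler, T.~Rivoal and W.~Zudilin,
S\'eries hyperg\'eom\'etriques basiques, $q$-analogues des valeurs de la fonction z\^eta et s\'eries d'Eisenstein,
\textit{J. Inst. Math. Jussieu} \textbf{5} (2006), 53--79.

\bibitem{KRVZ}
C.~Krattenthaler, I.~Rochev, K.~V\"a\"an\"anen and W.~Zudilin,
On the non-quadraticity of values of the $q$-exponential function and related $q$-series,
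\textit{Acta Arith.} \textbf{136} (2009), 243--269.

\bibitem{LZ}
F.~Luca and W.~Zudilin,
Irrationality and transcendence questions in the ``poor man's ad\`ele ring'',
arXiv:2505.09775.

\bibitem{Mat}
T.~Matsusaka,
One of the numbers $Z_{\mathcal{A}}(3)$ and $Z_{\mathcal{A}}(5)$ is non-zero,
arXiv:2611.36287.

\bibitem{Seki}
S.~Seki,
On Zhao's conjectural basis for finite multiple zeta values,
arXiv:2611.18536.

\bibitem{Sil}
J.~H.~Silverman,
Wieferich's criterion and the $abc$-conjecture,
\textit{J. Number Theory} \textbf{30} (1988), 226--237.

\bibitem{T}
Y.~Takeyama,
A $q$-analogue of symmetric multiple zeta value,
\textit{Ramanujan J.}, doi:10.1007/s11139-023-00755-9.

\bibitem{TT}
Y.~Takeyama and K.~Tasaka,
Supercongruences of multiple harmonic $q$-sums and generalized finite/symmetric multiple zeta values,
arXiv:2012.07067.

\end{thebibliography}

\end{document}
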